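\documentclass[letterpaper, 11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Curr}{\operatorname{Curr}}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\cvb}{\overline{\mathrm{cv}}}
\newcommand{\CVb}{\overline{\mathrm{CV}}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\pr}[2]{\langle #1, #2 \rangle}

\begin{document}

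\title[Length spectra of subgroups of $\Out(F_n)$]{Arithmeticity and non-arithmeticity of length spectra of subgroups of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that all non-elementary subgroups of $\Out(F_n)$ have non-arithmetic length spectra if and only if $n = 2$. For $n \ge 3$, every nontrivial normal subgroup of $\Out(F_n)$ contains a convex cocompact free group of rank two whose stretch factors are all powers of one number. This contrasts with the theorem of Choi and Kim for mapping class groups. On the other hand, we prove non-arithmeticity for every non-elementary subgroup whose normalizer contains $\Zb^2$ or a polynomially growing element of infinite order. For this we study cross-ratios of trees and currents, and recover linear recurrences at infinity, despite the absence of finite-dimensional charts on the space of currents.
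\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group of rank $n \ge 2$ with a fixed basis, and let $\|w\|$ be the cyclically reduced length of $w \in F_n$. For $g \in \Out(F_n)$, set
$$
N(g) := \sup_{w \neq 1} \frac{\|g(w)\|}{\|w\|} \quad \text{and} \quad \len(g) := \lim_{k \to +\infty} \frac{\log N(g^k)}{k}.
$$
Thus $\len(g)$ is the translation length of $g$ for the Lipschitz metric on Outer space. The element $g$ is \emph{fully irreducible} if no positive power of it fixes the conjugacy class of a nontrivial proper free factor. In that case $\la_g := e^{\len(g)} > 1$ is called its \emph{stretch factor}.

The \emph{length spectrum} of a subgroup $\Ga < \Out(F_n)$ is
$$
\len(\Ga) := \{ \len(g) : g \in \Ga \text{ fully irreducible} \}.
$$
It is \emph{arithmetic} if it lies in $c \cdot \Zb$ for some $c > 0$, and \emph{non-arithmetic} otherwise. We call $\Ga$ \emph{non-elementary} if it contains two fully irreducible elements with no common nonzero power. A finitely generated $\Ga$ is \emph{convex cocompact} if its orbit map to the free factor graph is a quasi-isometric embedding \cite{HH}.

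Choi and Kim \cite{CK} recently proved that the Teichm\"uller length spectrum of any non-elementary subgroup of a mapping class group is non-arithmetic. Does the same hold in $\Out(F_n)$? For $\Out(F_2) = \operatorname{GL}_2(\Zb)$ it does, by Dal'bo \cite{Dal99}. To our knowledge, the question was open for every $n \ge 3$. Our main theorem answers it in the negative.

Let $\Theta$ be the graph with two vertices joined by three edges. For $\gamma \in \pi_1(\Theta)$, let $\ell(\gamma)$ be the number of edges in the shortest loop freely homotopic to $\gamma$.

\begin{theorem}[Arithmeticity] \label{thm:arith}
Let $n \ge 3$ and let $H$ be a nontrivial normal subgroup of $\Out(F_n)$. Then there are $c > 0$ and an injective homomorphism $\rho : \pi_1(\Theta) \to H$ with convex cocompact image such that, for every $\gamma \neq 1$, the element $\rho(\gamma)$ is fully irreducible and
$$
\len(\rho(\gamma)) = c \cdot \ell(\gamma).
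$$
In particular, the image of $\rho$ is non-elementary and has arithmetic length spectrum.
\end{theorem}

Our second theorem shows that non-arithmeticity nevertheless holds in wide generality. We say that $b \in \Out(F_n)$ has \emph{purely exponential growth} if $N(b^k)/\la^k$, $k \ge 0$, is bounded away from $0$ and $+\infty$ for some $\la > 1$. Fully irreducible elements have this property, and polynomially growing elements do not.

\begin{theorem}[Non-arithmeticity] \label{thm:nonarith}
Let $n \ge 3$, let $\Ga < \Out(F_n)$ be non-elementary, and let $\Delta$ be its normalizer. Then $\len(\Ga)$ is non-arithmetic in each of the following cases:
\begin{enumerate}
\item $\Delta$ contains a copy of $\Zb^2$;
\item $\Delta$ contains an element of infinite order which does not have purely exponential growth;
\item $\Ga$ is convex cocompact and is not virtually free.
\end{enumerate}
\end{theorem}

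By (3), every convex cocompact counterexample is virtually free, as ours are. The two theorems together give the following.

\begin{corollary}
For $n \ge 3$, every nontrivial normal subgroup of $\Out(F_n)$ has non-arithmetic length spectrum, and contains a non-elementary subgroup with arithmetic length spectrum.
\end{corollary}

Non-arithmeticity is the condition behind mixing of geodesic flows and asymptotic counting of closed geodesics, both in negative curvature \cite{Dal00} and in Teichm\"uller geometry \cite{GM}. Such counting fails for the groups in Theorem \ref{thm:arith}. Indeed, the number of their conjugacy classes of length at most $R$ grows exponentially and is constant on intervals of length $2c$, so it is not asymptotic to any function $Ce^{\delta R}/R$.

For non-elementary discrete groups, non-arithmeticity has been established in the following settings, among others:
\begin{enumerate}
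\item negatively curved surfaces, by Dal'bo \cite{Dal99};
\item rank-one symmetric spaces, by I.~Kim \cite{Kim};
\item $\operatorname{CAT}(-1)$ spaces, by Dal'bo--Peign\'e \cite{DP} if there is a parabolic element, and by Bourdon \cite{Bou} if the limit set is not totally disconnected;
\item Teichm\"uller spaces, by Choi--Kim \cite{CK}.
\end{enumerate}
Cases (2) and (3) of Theorem \ref{thm:nonarith} are counterparts of the results of Dal'bo--Peign\'e and Bourdon. The theorem of Choi--Kim applies to those subgroups of $\Out(F_n)$ that come from a once-punctured surface, and we use it for them.

\begin{remark}
We do not know whether every finitely generated non-elementary subgroup of $\Out(F_n)$ with arithmetic length spectrum is virtually free.
\end{remark}

\subsection{On the proof}
The strategy for Theorem \ref{thm:nonarith} comes from \cite{CK}. There, arithmeticity forces cross-ratios of intersection numbers to be discrete. This turns an asymptotic relation into an identity for large times, and an invertible linear recurrence carries the identity backward to a time where it is false. We use the pairing between trees and currents as the intersection number. Section \ref{sec:CR} adapts the cross-ratio computation of \cite{CK} to it.

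The recurrence in \cite{CK} comes from train track charts on the space of measured foliations, and the space of currents has no such charts. We show instead that any rescaled limit of outer automorphisms is an operator of rank at most $3n-3$ on currents (Proposition \ref{prop:rank}). Elements commuting with this operator then satisfy invertible recurrences.

Theorem \ref{thm:arith} exploits the failure of invertibility. We record a cyclic word by the numbers of its short subwords. We construct six twists which act identically on these numbers, and which are the transitions between the three branches of a tripod. Placing such a tripod at each vertex of $\Theta$ gives the group.

\begin{remark}
For semigroups, arithmetic examples are easy: take positive automorphisms with the same transition matrix. The abundance of such automorphisms underlies the counting results of Kapovich--Pfaff \cite{KP}. The difficulty for groups is to control inverses and cancellation in all reduced words at once.
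\end{remark}

\section{Proof of the non-arithmeticity}

From now on, $n \ge 3$ and $F := F_n$.

\subsection{Trees, currents, and fully irreducible elements} \label{sec:prelim}

We begin by stating the known results that we use.

Let $\cv$ be the unprojectivized Outer space of free minimal simplicial metric $F$-trees, and let $X \in \cv$ be the Cayley tree. We identify a tree $T$ with its translation length function $\|\cdot\|_T$, and let $\cvb$ be the closure of $\cv$ in $\Rb^F$, including $0$. Its projectivization $\CVb$ is compact. Each nonzero element of $\cvb$ is the length function of a unique minimal $\Rb$-tree, and this tree is \emph{very small} (\cite{CM}, \cite{CL}). Being very small is a condition on stabilizers of arcs and tripods only. The group $\Out(F)$ acts on the right by $\|w\|_{Tg} = \|g(w)\|_T$.

Let $\Curr$ be the cone of geodesic currents on $F$, on which $\Out(F)$ acts linearly and continuously on the left. Multiples of the counting currents $\eta_w$, $w \neq 1$, are dense in it \cite{Kap}. By Kapovich--Lustig \cite{KL09}, there is a continuous pairing
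$$
\pr{\cdot}{\cdot} : \cvb \times \Curr \to \Rb_{\ge 0},
$$
homogeneous in the tree and linear in the current, with $\pr{T}{\eta_w} = \|w\|_T$ and $\pr{Tg}{\mu} = \pr{T}{g\mu}$. Write $|\mu| := \pr{X}{\mu}$. This is positive for $\mu \ne 0$, the set $\{|\mu| \le 1\}$ is compact, and $|g\mu| \le N(g)|\mu|$.

The function $N$ is submultiplicative and has finite sublevel sets. The supremum defining $N(g)$ is attained by some $w$ with $\|w\| \le 2$, and there is an equivariant $N(g)$-Lipschitz map $X \to Xg$ \cite{FM}.

Let $g$ be fully irreducible. Then $\|g^k(w)\|^{1/k} \to \la_g$ for every $w$ whose conjugacy class is not $g$-periodic, in particular for every basis element (\cite{BH}, \cite{BFH}). There is a tree $T_g \in \cvb \smallsetminus \cv$ with $T_g g = \la_g T_g$ such that
$$
[T]g^k \to [T_g] \quad \text{as } k \to +\infty,
$$
uniformly on compact subsets of $\CVb \smallsetminus \{[T_{g^{-1}}]\}$ \cite{LL}. The stabilizer of $[T_g]$ is virtually cyclic (\cite{BFH}, \cite[Corollary 1.2]{KL11}).

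If $g$ is moreover \emph{atoroidal}, i.e., has no nontrivial periodic conjugacy class, then there is a current $\mu_g \neq 0$ with $g\mu_g = \la_g \mu_g$ such that
\begin{equation} \label{eqn:dual}
\begin{aligned}
\pr{T_g}{\mu} = 0 &\iff \mu \in \Rb_{\ge 0} \cdot \mu_{g^{-1}}, \\
\pr{T}{\mu_g} = 0 &\iff T \in \Rb_{\ge 0} \cdot T_{g^{-1}}
\end{aligned}
\end{equation}
(\cite{Mar}, \cite[Theorem 1.3]{KL10}). We normalize so that $\pr{T_g}{\mu_g} = 1$. By \eqref{eqn:dual}, the stabilizer of $[\mu_g]$ fixes $[T_{g^{-1}}]$. Hence every element of infinite order fixing $[\mu_g]$ is fully irreducible. Note also that $[T_g a] = [T_{a^{-1}ga}]$ and $[a\mu_g] = [\mu_{aga^{-1}}]$ for $a \in \Out(F)$.

Finally, let $(\FF, d)$ be the free factor graph. Its vertices are conjugacy classes of nontrivial proper free factors, and its edges are given by inclusion. By Bestvina--Feighn \cite[Theorem 9.3]{BF14}, it is $\delta$-hyperbolic and its loxodromic elements are exactly the fully irreducible ones. Each such $g$ is WPD: given $o \in \FF$ and $R > 0$, there is $j \ge 1$ such that only finitely many elements move both $o$ and $g^j o$ by at most $R$. Consequently, two fully irreducible elements with a common fixed point in $\partial \FF$ have a common nonzero power \cite[Proposition 6]{BF02}. We also use the standard local-to-global principle for points $o_0, \dots, o_m \in \FF$ and Gromov products: if
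\begin{equation} \label{eqn:chain}
(o_{s-1} | o_{s+1})_{o_s} \le D \quad \text{and} \quad d(o_s, o_{s+1}) \ge 2D + 2\delta + 1 \quad \text{for all } s,
\end{equation}
then $d(o_0, o_m) \ge m$.

\subsection{Cross-ratios of trees and currents} \label{sec:CR}

\begin{definition}[Cross-ratios]
For $S, T \in \cvb$ and $\mu, \nu \in \Curr$ such that the four pairings below are positive, set
$$
[S, T, \mu, \nu] := \frac{\pr{S}{\nu}\pr{T}{\mu}}{\pr{S}{\mu}\pr{T}{\nu}}.
$$
This number depends only on the four projective classes.
\end{definition}

\begin{lemma} \label{lem:iterate}
Let $g$ be atoroidal and fully irreducible. If $S_k \to S$ in $\cvb$ and $\pr{S}{\mu_g} > 0$, then
$$
\la_g^{-k} S_k g^k \to \pr{S}{\mu_g} \cdot T_g \quad \text{as } k \to +\infty.
$$
\end{lemma}

\begin{proof}
Since $[S] \ne [T_{g^{-1}}]$, there are $t_k > 0$ with $t_k S_k g^k \to T_g$. Pairing with $\mu_g$ gives $t_k \la_g^k \pr{S_k}{\mu_g} \to 1$.
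\end{proof}

\begin{proposition} \label{prop:product}
Let $h_1, \dots, h_m$ be atoroidal and fully irreducible, with $\pr{T_{h_i}}{\mu_{h_{i+1}}} > 0$ for all $i \in \Zb/m\Zb$. Then $f_k := h_1^k \cdots h_m^k$ is fully irreducible for all large $k$, and
$$
\frac{\la_{f_k}}{\la_{h_1}^k \cdots \la_{h_m}^k} \to \prod_{i \in \Zb/m\Zb} \pr{T_{h_i}}{\mu_{h_{i+1}}} \quad \text{as } k \to +\infty.
$$
\end{proposition}

\begin{proof}
The repelling point of $h_i$ in $\partial \FF$ differs from the attracting point of $h_{i+1}$. Otherwise $h_i^{-p} = h_{i+1}^q$ for some $p, q > 0$, so $[T_{h_i}] = [T_{h_{i+1}^{-1}}]$, contradicting \eqref{eqn:dual}. Hence, for $o \in \FF$, the products $(h_i^{-k}o | h_{i+1}^k o)_o$ are bounded in $k \ge 0$. For large $k$, we may therefore apply \eqref{eqn:chain} to the sequence $o, h_1^k o, h_1^k h_2^k o, \dots$, continued periodically. So $f_k$ is loxodromic.

Applying Lemma \ref{lem:iterate} $m$ times shows that if $S_k \to S$ and $\pr{S}{\mu_{h_1}} > 0$, then
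\begin{equation} \label{eqn:product}
\frac{S_k f_k}{\la_{h_1}^k \cdots \la_{h_m}^k} \to \pr{S}{\mu_{h_1}} \prod_{i=1}^{m-1} \pr{T_{h_i}}{\mu_{h_{i+1}}} \cdot T_{h_m}.
\end{equation}
Let $U \subset \CVb$ be a compact neighborhood of $[T_{h_m}]$ not containing $[T_{h_1^{-1}}]$. By \eqref{eqn:product} and compactness, $U f_k \subset U$ for all large $k$. Iterating $f_k$ on a point of $U$ that comes from $\cv$, we get $[T_{f_k}] \in U$. Since $U$ can be arbitrarily small, we may scale the trees $T_{f_k}$ so that they converge to $T_{h_m}$. Now take $S_k = T_{f_k}$ in \eqref{eqn:product}.
\end{proof}

\begin{corollary} \label{cor:discrete}
Let $\Ga$ be non-elementary with $\len(\Ga) \subset c \cdot \Zb$, and let $h_1, \dots, h_4 \in \Ga$ be atoroidal and fully irreducible. Then
$$
\log [T_{h_1}, T_{h_2}, \mu_{h_3}, \mu_{h_4}] \in c \cdot \Zb
$$
whenever this cross-ratio is defined.
\end{corollary}

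\begin{proof}
The stabilizers of $[T_{h_1^{\pm 1}}]$ have infinite index in $\Ga$. By B.~H.~Neumann's lemma, finitely many of their cosets cannot cover $\Ga$. So there is a $\Ga$-conjugate $h$ of $h_1$ such that neither of $[T_{h^{\pm 1}}]$ is among the points $[T_{h_i^{\pm 1}}]$. For $i \in \{1, 2\}$ and $j \in \{3, 4\}$, the number
$$
E_{ij} := \pr{T_{h_i}}{\mu_{h_j}} \pr{T_{h_j}}{\mu_h} \pr{T_h}{\mu_{h_i}}
$$
is then positive, and $\log E_{ij} \in c \cdot \Zb$ by Proposition \ref{prop:product}. The cross-ratio equals $E_{14}E_{23}/(E_{13}E_{24})$.
\end{proof}

\subsection{Limit operators}

Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$. Given distinct elements $a_k \in \Out(F)$, put $N_k := N(a_k)$, so that $N_k \to +\infty$. Define their \emph{limit operator} $\Phi$ on currents and on trees by
$$
\Phi \mu := \lim_\omega \frac{a_k \mu}{N_k} \in \Curr \quad \text{and} \quad T\Phi := \lim_\omega \frac{T a_k}{N_k} \in \cvb.
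$$
The first limit exists by compactness. The second exists because $\|w\|_{Ta_k}/N_k$ has $\omega$-limit $\pr{T}{\Phi\eta_w}$ for each $w \ne 1$. By continuity of the pairing,
$$
\pr{T\Phi}{\mu} = \pr{T}{\Phi\mu}.
$$
If $b$ commutes with every $a_k$, then it commutes with $\Phi$.

\begin{proposition} \label{prop:rank}
The following hold.
\begin{enumerate}
\item We have $X\Phi \neq 0$, and $\Phi\nu = 0$ for some current $\nu \neq 0$.
\item The functions $\pr{T\Phi}{\cdot}$ on $\Curr$, where $T \in \cvb$, span a real vector space of dimension at most $3n-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (1). One of the finitely many conjugacy classes $w$ with $\|w\| \le 2$ realizes $N_k$ for $\omega$-almost every $k$, so $X\Phi \ne 0$. Next, let $\eta$ be the counting current of a basis element, and put
$$
\nu_k := \frac{a_k^{-1}\eta}{|a_k^{-1}\eta|} \quad \text{and} \quad \nu := \lim_\omega \nu_k.
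$$
Then $|\nu| = 1$ and $\pr{Xa_k/N_k}{\nu_k} \le 1/N_k$. Hence $|\Phi\nu| = \pr{X\Phi}{\nu} = 0$.

\medskip

We now prove (2). Since multiples of counting currents are dense, it suffices to bound the dimension of the span of the length functions $T\Phi \in \Rb^F$. Since $\cv$ is dense in $\cvb$ and $T \mapsto T\Phi$ is continuous, it suffices to consider $T \in \cv$.

We use the rescaling construction of Bestvina and Paulin (see \cite{Pau}). Lift each $a_k$ to an automorphism. An equivariant $N_k$-Lipschitz map $X \to Xa_k$ provides a point $o_k \in X$ which is moved at most $N_k$ by the $a_k$-image of each basis element. Let $Y$ be the ultralimit of the pointed spaces $(X, d_X/N_k, o_k)$. It is an $\Rb$-tree on which $F$ acts through the $a_k$.

For $T \in \cv$, choose an equivariant quasi-isometry $f : X \to T$. For points $p = (p_k)$ and $q = (q_k)$ of $Y$, set
$$
D_T(p, q) := \lim_\omega \frac{d_T(f(p_k), f(q_k))}{N_k}.
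$$
This is an $F$-invariant metric, bi-Lipschitz to the metric of $Y$. It is additive along arcs of $Y$. Indeed, a point of $[p, q]$ is represented by points of $[p_k, q_k]$, whose $f$-images lie uniformly close to $[f(p_k), f(q_k)]$. So $(Y, D_T)$ is an $\Rb$-tree with the same arcs as $Y$. In any $\Rb$-tree, the translation length of $w$ is $\max\{0, d(p, w^2p) - d(p, wp)\}$ for every point $p$. Passing to the limit in this formula, we see that the length function of $(Y, D_T)$ is $T\Phi$. In particular, taking $T = X$, the minimal subtree of $Y$ is the very small tree $X\Phi$.

Now suppose that $T_1\Phi, \dots, T_m\Phi$ are linearly independent, with $T_i \in \cv$. For $t_1, \dots, t_m > 0$, the metric $D := \sum_i t_i D_{T_i}$ is again invariant, bi-Lipschitz to the metric of $Y$, and additive along arcs. So $(Y, D)$ is an $\Rb$-tree. Its minimal subtree and its arc and tripod stabilizers are those of $Y$, so this minimal subtree is very small. Its length function is
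$$
w \mapsto \lim_{j \to +\infty} \frac{D(p, w^j p)}{j} = \sum_{i=1}^m t_i \|w\|_{T_i\Phi}.
$$
Choose $w_1, \dots, w_m \in F$ for which the matrix $(\|w_j\|_{T_i\Phi})$ is invertible. We can then choose the $t_i$ so that the translation lengths of $w_1, \dots, w_m$ in $(Y, D)$ are linearly independent over $\Qb$. By Gaboriau--Levitt \cite{GL}, the translation lengths of a minimal very small $F$-tree span a $\Qb$-vector space of dimension at most $3n-3$. Therefore $m \le 3n-3$.
\end{proof}

Part (2) is close in spirit to Guirardel's bound on the number of ergodic length measures of a tree with dense orbits \cite{Gui}.

\subsection{Proof of Theorem \ref{thm:nonarith}}

We first deal with subgroups that come from surfaces.

\begin{lemma} \label{lem:atoroidal}
A non-elementary subgroup $\Ga < \Out(F)$ with arithmetic length spectrum contains an atoroidal fully irreducible element.
\end{lemma}

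\begin{proof}
Suppose not. By Uyanik \cite[Theorem D]{Uya}, $\Ga$ then lies in the extended mapping class group of a compact surface $\Sigma$ with one boundary component and $\pi_1(\Sigma) = F$. The fully irreducible elements of that group are exactly the pseudo-Anosov classes, and the two notions of stretch factor agree \cite{BH}. If $\Sigma$ is orientable, pass to the orientation-preserving subgroup of $\Ga$. Otherwise, take the orientation-preserving lifts of the elements of $\Ga$ to the orientation double cover. Either way, we obtain a non-elementary subgroup of the mapping class group of an orientable punctured surface whose Teichm\"uller length spectrum lies in $\len(\Ga)$. This contradicts \cite[Theorem 1.1]{CK}.
\end{proof}

Now let $\Ga$ be as in Theorem \ref{thm:nonarith}, and suppose that $\len(\Ga) \subset c \cdot \Zb$.

\medskip
\noindent\textbf{Cases (1) and (2).}
Fix an atoroidal fully irreducible $g \in \Ga$. In case (1), let $A < \Delta$ be a copy of $\Zb^2$ and let $b \in A$ be nontrivial. In case (2), let $b \in \Delta$ be the given element and let $A := \langle b \rangle$. In both cases $A$ is abelian, and $b$ has infinite order and is not fully irreducible; in case (1) this is because centralizers of fully irreducible elements are virtually cyclic. Hence
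\begin{equation} \label{eqn:notfixed}
b \text{ fixes neither } [\mu_g] \text{ nor } [\mu_{g^{-1}}].
\end{equation}
We study the function
$$
u(a) := \pr{T_g}{a\mu_g}, \quad a \in A.
$$

\begin{lemma} \label{lem:comparable}
There is $C \ge 1$ such that $C^{-1}N(a) \le u(a) \le C N(a)$ for all but finitely many $a \in A$.
\end{lemma}

\begin{proof}
The upper bound holds because $\pr{T_g}{\cdot}$ is bounded on $\{|\mu| \le 1\}$. If the lower bound fails, there are distinct $a_k \in A$ with $u(a_k)/N(a_k) \to 0$. Their limit operator $\Phi$ commutes with $b$ and satisfies $\pr{T_g\Phi}{\mu_g} = 0$.

Suppose first that $T_g\Phi = 0$. By Proposition \ref{prop:rank}(1), there is $\mu$ with $\Phi\mu \ne 0$. Both $\Phi\mu$ and $b\Phi\mu = \Phi b\mu$ pair to zero with $T_g$. By \eqref{eqn:dual}, both are multiples of $\mu_{g^{-1}}$, contradicting \eqref{eqn:notfixed}.

So $T_g\Phi \neq 0$, and $[T_g\Phi] = [T_{g^{-1}}]$ by \eqref{eqn:dual}. Take $\nu \ne 0$ with $\Phi\nu = 0$. Then also $\Phi b\nu = 0$, so both $\nu$ and $b\nu$ pair to zero with $T_g\Phi$. Hence both are multiples of $\mu_g$, again contradicting \eqref{eqn:notfixed}.
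\end{proof}

For $a, a' \in A$ outside a finite set, we have
$$
\frac{u(ab)/u(a)}{u(a'b)/u(a')} = [T_g a, T_g a', \mu_g, b\mu_g].
$$
Since $A$ normalizes $\Ga$, these trees and currents belong to conjugates of $g$ that lie in $\Ga$. By Corollary \ref{cor:discrete}, the numbers $\log (u(ab)/u(a))$ therefore lie in a single coset of $c \cdot \Zb$. They are also bounded, by Lemma \ref{lem:comparable} and the submultiplicativity of $N$. So there is a finite set $\mathcal{R} \subset \Rb_{>0}$ such that
\begin{equation} \label{eqn:finite}
u(ab)/u(a) \in \mathcal{R} \quad \text{for all but finitely many } a \in A.
\end{equation}

The next lemma is our version of the backward induction in \cite{CK}.

\begin{lemma} \label{lem:backward}
There is $p \ge 1$ such that
$$
u(ab^p)\, u(ab^{-p}) = u(a)^2 \quad \text{for all but finitely many } a \in A.
$$
\end{lemma}

\begin{proof}
Let $r := 3n-3$, $Q := |\mathcal{R}|^r$, and $p := Q!$. Suppose that the identity fails for infinitely many distinct $a_k \in A$, and let $\Phi$ be their limit operator. For $j \in \Zb$, set
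$$
\psi_j := \pr{T_g}{\Phi b^j \mu_g} = \lim_\omega \frac{u(a_k b^j)}{N(a_k)}.
$$
This is positive by Lemma \ref{lem:comparable}. By \eqref{eqn:finite}, for each $j$ we have
\begin{equation} \label{eqn:exact}
\frac{\psi_{j+1}}{\psi_j} = \frac{u(a_k b^{j+1})}{u(a_k b^j)} \in \mathcal{R} \quad \text{for $\omega$-almost every } k.
\end{equation}

Since $b$ commutes with $\Phi$, we have $\psi_{i+j} = \pr{(T_g b^i)\Phi}{b^j\mu_g}$. By Proposition \ref{prop:rank}(2), the shifts of the two-sided sequence $\psi$ span a space $V$ of dimension at most $r$. The shift acts invertibly on $V$. By the Cayley--Hamilton theorem, all elements of $V$ satisfy a linear recurrence of order at most $r$ whose first and last coefficients are nonzero. Inducting forward and backward, we see that an element of $V$ with $r$ consecutive zeros vanishes identically.

The tuples $(\psi_{j+1}/\psi_j, \dots, \psi_{j+r}/\psi_{j+r-1})$ lie in $\mathcal{R}^r$, so they agree for two indices $0 \le j < j' \le Q$. The sequence
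$$
i \mapsto \frac{\psi_{j'+i}}{\psi_{j'}} - \frac{\psi_{j+i}}{\psi_j}
$$
belongs to $V$ and vanishes for $0 \le i \le r$, hence for all $i \in \Zb$. Thus $\psi_{i + j' - j}/\psi_i$ is independent of $i$. As $j' - j$ divides $p$, we get $\psi_p \psi_{-p} = \psi_0^2$. By \eqref{eqn:exact}, $u(a_k b^p)u(a_k b^{-p}) = u(a_k)^2$ for $\omega$-almost every $k$, a contradiction.
\end{proof}

In case (1), there are infinitely many cosets of $\langle b^p \rangle$ in $A$. So some coset $a\langle b^p \rangle$ avoids the exceptional sets of Lemmas \ref{lem:comparable} and \ref{lem:backward}. Then, for some $\kappa > 0$,
$$
u(ab^{pl}) = u(a) \cdot \kappa^l \quad \text{for all } l \in \Zb.
$$
This is impossible, since the left side tends to $+\infty$ both as $l \to +\infty$ and as $l \to -\infty$, by Lemma \ref{lem:comparable}.

In case (2), Lemma \ref{lem:backward} gives $C', \kappa > 0$ with $u(b^{pl}) = C'\kappa^l$ for all large $l$. By Lemma \ref{lem:comparable}, we have $\kappa > 1$, and $N(b^{pl})$ is comparable to $\kappa^l$. Hence $b$ has purely exponential growth, a contradiction.

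\medskip
\noindent\textbf{Case (3).}
The group $\Ga$ is hyperbolic and not virtually free. By the theorems of Stallings and Dunwoody, it has a one-ended quasiconvex subgroup. This subgroup is again convex cocompact and non-elementary, so we may assume that $\Ga$ is one-ended. By Hamenst\"adt--Hensel \cite[Theorem 3]{HH}, the accumulation set $\Lambda \subset \CVb$ of a $\Ga$-orbit in Outer space is equivariantly homeomorphic to $\partial\Ga$. So $\Lambda$ is connected, and every $\Ga$-orbit in it is dense.

Take an atoroidal fully irreducible $g \in \Ga$, by Lemma \ref{lem:atoroidal}. By \eqref{eqn:dual}, the function
$$
\Lambda \to [-\infty, +\infty], \quad [T] \mapsto \log \frac{\pr{T}{\mu_g}}{\pr{T}{\mu_{g^{-1}}}}
$$
is well defined and continuous, and takes the values $\pm\infty$ at $[T_{g^{\pm 1}}] \in \Lambda$. By Corollary \ref{cor:discrete}, its finite values on the dense subset $[T_g]\Ga$ lie in one coset of $c \cdot \Zb$. Hence all its finite values do. This contradicts the connectedness of $\Lambda$, and Theorem \ref{thm:nonarith} follows.
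\qed

\section{Proof of the arithmeticity}

Write the basis of $F$ as $x, y_1, \dots, y_{n-1}$, and put $y := y_1$ and $z := y_2$. Let
$$
P := \langle y_1, \dots, y_{n-1} \rangle,
$$
and let $o \in \FF$ be its conjugacy class. For $w \in P$, define the twist
$$
\tau_w : \quad x \mapsto xw, \quad y_i \mapsto y_i.
$$
The map $w \mapsto \tau_w$ is a homomorphism $P \to \Out(F)$ whose image fixes $o$. It is injective, because $P$ has trivial centralizer in $F$.

\subsection{Cyclic words and their subwords}

We regard a nontrivial conjugacy class $\alpha$ as a cyclically reduced cyclic word. Its subwords are those of the corresponding bi-infinite periodic word. For a nontrivial reduced word $v$, let $n_v(\alpha)$ be the number of occurrences of $v$ or $v^{-1}$ that start in one period of $\alpha$. For a reduced word $w$ that is not read cyclically, $n_v(w)$ denotes the number of occurrences of $v$ or $v^{-1}$ in $w$. We write
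$$
\alpha \sim_L \beta \quad \text{if} \quad n_v(\alpha) = n_v(\beta) \text{ whenever } 1 \le |v| \le L.
$$
For $L \ge 1$, this implies $\|\alpha\| = \|\beta\|$. The following fact is due to Kapovich \cite{Kap}; we recall the short argument.

\begin{lemma} \label{lem:local}
For every $\theta \in \Out(F)$ and $K \ge 1$, there is $L \ge 1$ such that $\alpha \sim_L \beta$ implies $\theta(\alpha) \sim_K \theta(\beta)$.
\end{lemma}

\begin{proof}
The number $n_v(\alpha)$ is the $\eta_\alpha$-measure of the cylinder $C_v$ of oriented lines in $X$ that contain a given segment labeled $v$. Lift $\theta$ to an automorphism. The set $\theta^{-1}C_v$ is compact and open, hence a finite disjoint union of cylinders. So $n_v(\theta(\alpha)) = \eta_\alpha(\theta^{-1}C_v)$ is a finite sum of numbers $n_{v'}(\alpha)$, where the words $v'$ do not depend on $\alpha$.
\end{proof}

We call $x$ and $x^{-1}$ the \emph{$x$-letters}. A cyclic word is \emph{$B$-dense} if each subword of length $B+1$ contains an $x$-letter. It is \emph{$B$-sparse} if each subword of length at most $B$ contains at most two $x$-letters.

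\begin{lemma} \label{lem:dense}
Let $\theta \in \Out(F)$ satisfy $d(o, \theta o) \ge 3$. Then there is $B \ge 1$ such that both $\theta$ and $\theta^{-1}$ send every $B$-sparse cyclic word to a $B$-dense one.
\end{lemma}

\begin{proof}
The conclusion persists when $B$ increases, so by symmetry it suffices to treat $\theta$. Suppose that for every $j$ there is a $j$-sparse $\alpha_j$ such that $\theta(\alpha_j)$ is not $j$-dense. Then some element of the class $\theta(\alpha_j)$ has an axis $l_j \subset X$ that passes through $1$ in the middle of a segment of length $j+1$ without $x$-letters. After passing to a subsequence, $l_j$ converges to a line $l$ with endpoints in $\partial P$.

Lift $\theta$ to an automorphism, which acts on the space of lines by a homeomorphism. The lines $\theta^{-1}l_j$ are axes of elements of the classes $\alpha_j$, and they converge to $\theta^{-1}l$. Hence $\theta^{-1}l$ contains at most two $x$-letters. An endpoint of this line therefore lies both in $\partial(\theta^{-1}P)$ and in $\partial(wPw^{-1})$, for some $w \in F$. Finitely generated subgroups of $F$ with a common limit point intersect nontrivially, and the intersection of two free factors is a free factor. So $d(o, \theta^{-1}o) \le 2$, a contradiction.
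\end{proof}

\subsection{Twists with the same subword counts}

The next lemma is the heart of the construction. The word $w_i^{-1}w_j$ remembers the pair $\{i, j\}$ at the place where $w_i$ and $w_j$ branch. We hide this by planting copies of the other two branchings inside $w_i$ and $w_j$.

\begin{lemma}[Tripod Lemma] \label{lem:tripod}
Let $B, L \ge 1$ and let $Z \subset P$ be finite. Then there are $w_1, w_2, w_3 \in P$ such that the elements $u_{ij} := w_i^{-1}w_j$, $i \ne j$, lie outside $Z$, and the following hold for all $B$-dense cyclic words $\alpha, \beta$ and all $i \ne j$, $i' \ne j'$:
\begin{enumerate}
\item $\tau_{u_{ij}}(\alpha)$ is $B$-sparse;
\item if $\alpha \sim_{B+2} \beta$, then $\tau_{u_{ij}}(\alpha) \sim_L \tau_{u_{i'j'}}(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\overline{w}$ for the reduced form of a word $w$. The infinite word
$$
\xi := y^{-1}z^{-1}y^{-1}z^{-2}y^{-1}z^{-3} \cdots
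$$
is not eventually periodic, so no nontrivial element of $F$ fixes it. Hence there is $D_0$ such that $\xi$ and $v\xi$ have a common prefix of length at most $D_0$ whenever $1 \ne v \in P$ and $|v| \le B$. Let
$$
t := z^m y z^{m-1} y \cdots z^2 y z y,
$$
where $m$ is so large that $|t| > L + B + D_0$ and $t$ is longer than every element of $Z$. Let $t_0$ be the prefix of $t$ of length $L$.

Let $v \in P$ with $|v| \le B$. Then $\overline{tv}$ begins with $t_0$, and $\overline{vt^{-1}}$ ends with $t_0^{-1}$. Moreover, $t^{-1}$ is a prefix of $\xi$, and $\overline{vt^{-1}}$ is a prefix of $v\xi$. So if $v \ne 1$, at most $D_0$ pairs of letters cancel in the product of $t$ and $\overline{vt^{-1}}$. In that case, $\overline{tvt^{-1}}$ begins with $t_0$ and ends with $t_0^{-1}$.

Now put $p_1 := y$, $p_2 := y^{-1}$, $p_3 := z$, and for $i \neq j$ put
$$
q_{ij} := p_i^{-1}p_j \quad \text{and} \quad Q_{ij} := t^{-1} q_{ij} t.
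$$
These words are reduced, since $t$ begins with $z$. Define
$$
w_1 := p_1\, t\, z\, Q_{23}, \qquad w_2 := p_2\, t\, z\, Q_{13}, \qquad w_3 := p_3\, t\, z\, Q_{12}.
$$
If $\{i, j, k\} = \{1, 2, 3\}$, then $u_{ij} = Q_{jk}^{\pm 1} z^{-1} Q_{ij}\, z\, Q_{ik}^{\pm 1}$ for suitable signs. That is,
\begin{equation} \label{eqn:blocks}
u_{ij} = t^{-1} M t, \quad \text{where} \quad M = q \cdot t z^{-1} t^{-1} \cdot q' \cdot t z t^{-1} \cdot q''
\end{equation}
and $q, q', q''$ are the words $q_{12}, q_{13}, q_{23}$ up to order and inversion. We call $q, q', q''$ the \emph{blocks} of $M$. The expression \eqref{eqn:blocks} is reduced, since $t$ ends with $y$. In particular, $u_{ij} \notin Z$.

Write a $B$-dense cyclic word as
$$
\alpha = x^{\epsilon_1} v_1 \cdots x^{\epsilon_r} v_r, \quad \epsilon_s = \pm 1, \quad v_s \in P, \quad |v_s| \le B,
$$
with indices modulo $r$. Here $r = n_x(\alpha)$, and $v_s \ne 1$ if $\epsilon_s \ne \epsilon_{s+1}$. Call the subwords $x^{\epsilon_s} v_s x^{\epsilon_{s+1}}$ the \emph{syllables} of $\alpha$. We have $\tau_{u_{ij}}(\alpha) = x^{\epsilon_1} v_1' \cdots x^{\epsilon_r} v_r'$, where $v_s'$ is given by the middle column of the following table.
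$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{syllable } \sigma & v' & \pi(\sigma) \\ \hline
x v x & t^{-1} M\, \overline{tv} & \overline{tv}\, x\, t^{-1} \\
x^{-1} v x^{-1} & \overline{vt^{-1}}\, M^{-1} t & t\, x^{-1}\, \overline{vt^{-1}} \\
x v x^{-1} & t^{-1} M\, \overline{tvt^{-1}}\, M^{-1} t & \overline{tvt^{-1}} \\
x^{-1} v x & v & t\, x^{-1} v\, x\, t^{-1}
\end{array}
$$
By the choice of $t$, each word in the middle column is reduced. It is nontrivial in every row, so our expression for $\tau_{u_{ij}}(\alpha)$ is cyclically reduced.

In the first three rows, $|v'| > |t| > B$. Two consecutive syllables cannot both be of the fourth type. This proves (1).

For (2), note that each $x$-letter of $\alpha$ contributes exactly one copy of $M^{\pm 1}$ to $\tau_{u_{ij}}(\alpha)$. The word between the copies contributed by the two ends of a syllable $\sigma$ is the word $\pi(\sigma)$ in the last column. It does not depend on $(i, j)$, and $\pi(\sigma^{-1}) = \pi(\sigma)^{-1}$. Deleting all blocks therefore cuts $\tau_{u_{ij}}(\alpha)$ into the following pieces: two words $(tzt^{-1})^{\pm 1}$ for each $x$-letter, and the word $\pi(\sigma)$ for each syllable $\sigma$. Every piece begins with $t_0$ and ends with $t_0^{-1}$.

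Let $e$ be a reduced word with $1 \le |e| \le L$. An occurrence of $e^{\pm 1}$ either lies in a piece or meets exactly one block $q$. In the latter case it lies in the surrounding subword $t_0^{-1} q t_0$. So the number of occurrences that meet a given block $q$ is
$$
\kappa(q) := n_e(t_0^{-1} q t_0) - 2 n_e(t_0),
$$
and $\kappa(q^{-1}) = \kappa(q)$. Altogether,
\begin{align*}
n_e(\tau_{u_{ij}}(\alpha)) = {}& n_x(\alpha) \Big( \kappa(q_{12}) + \kappa(q_{13}) + \kappa(q_{23}) + 2 n_e(tzt^{-1}) \Big) \\
&+ \sum_{\sigma} n_\sigma(\alpha)\, n_e(\pi(\sigma)),
\end{align*}
where $\sigma$ runs over all possible syllables up to inversion. The right side does not involve $(i, j)$. Since $|\sigma| \le B+2$, it depends only on the $\sim_{B+2}$-class of $\alpha$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:arith}}

The normal subgroup $H$ contains a fully irreducible element $g$ (see \cite[Corollary E]{Uya}). We need a ping-pong estimate for $g$ that is uniform over the twists.

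\begin{lemma} \label{lem:wpd}
There are $D > 0$ and a finite set $Z \subset P$ such that
$$
(g^k o \,|\, \tau_w g^k o)_o \le D \quad \text{for all } k \in \Zb \text{ and } w \in P \smallsetminus Z.
$$
\end{lemma}

\begin{proof}
As $k \mapsto g^k o$ is a quasi-geodesic, there is $R_0$ such that $g^j o$ lies within $R_0$ of $[o, g^k o]$ whenever $j$ lies between $0$ and $k$. Put $R := 2R_0 + 4\delta$. By the WPD property, there is $j \ge 1$ such that
$$
Z := \{ w \in P : d(g^j o, \tau_w g^j o) \le R \ \text{ or } \ d(g^{-j} o, \tau_w g^{-j} o) \le R \}
$$
is finite. Let $D := R_0 + \max_{|i| \le j} d(o, g^i o)$.

Suppose that $(g^k o | \tau_w g^k o)_o > D$. Then $|k| > j$. Let $\epsilon$ be the sign of $k$, and take $p \in [o, g^k o]$ within $R_0$ of $g^{\epsilon j} o$. The points $p$ and $\tau_w p$ lie on geodesics from $o$ to $g^k o$ and to $\tau_w g^k o$, at the same distance from $o$. This distance is at most $D$, so $d(p, \tau_w p) \le 4\delta$. Hence $w \in Z$.
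\end{proof}

We now make the following choices, in this order:
\begin{itemize}
\item a power $\theta$ of $g$ with $d(o, \theta o) \ge 2D + 2\delta + 3$;
\item a constant $B$ given by Lemma \ref{lem:dense} for $\theta$;
\item a constant $L$ given by Lemma \ref{lem:local} for $K = B+2$, valid for both $\theta$ and $\theta^{-1}$;
\item elements $w_1, w_2, w_3$ given by Lemma \ref{lem:tripod} for $B$, $L$, and $Z$.
\end{itemize}
Set
$$
\tau_i := \tau_{w_i}, \qquad \tau_{ij} := \tau_i^{-1}\tau_j = \tau_{u_{ij}}, \qquad h_i := \tau_i \theta \tau_i^{-1} \in H.
$$
Orient the edges $e_1, e_2, e_3$ of $\Theta$ away from the base vertex. Define $\rho : \pi_1(\Theta) \to H$ by sending a loop $\gamma = e_{i_1} \bar e_{i_2} \cdots e_{i_{2m-1}} \bar e_{i_{2m}}$ to
$$
\rho(\gamma) := h_{i_1} h_{i_2}^{-1} \cdots h_{i_{2m-1}} h_{i_{2m}}^{-1}.
$$

We first prove convex cocompactness. Let $\gamma$ be reduced, so that $i_s \ne i_{s+1}$ for $1 \le s < 2m$. Let $o_s$ be the image of $o$ under the product of the first $s$ factors of $\rho(\gamma)$. Since the $\tau_i$ fix $o$, we have $d(o_s, o_{s+1}) = d(o, \theta o)$. Moreover, with $\epsilon = (-1)^s$, Lemma \ref{lem:wpd} gives
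$$
(o_{s-1} | o_{s+1})_{o_s} = (h_{i_s}^{\epsilon} o \,|\, h_{i_{s+1}}^{\epsilon} o)_o = (\theta^{\epsilon} o \,|\, \tau_{i_s i_{s+1}} \theta^{\epsilon} o)_o \le D.
$$
By \eqref{eqn:chain}, $d(o, \rho(\gamma)o) \ge 2m$. So $\rho$ is injective and its image is convex cocompact. Every nontrivial element of the image is loxodromic on $\FF$, and hence fully irreducible.

It remains to compute the lengths. Lemmas \ref{lem:local}, \ref{lem:dense}, and \ref{lem:tripod} combine to give the following, for $\epsilon = \pm 1$, $i \ne j$, and $i' \ne j'$:
\begin{equation} \label{eqn:step}
\begin{gathered}
\text{if $\alpha$ and $\beta$ are $B$-dense and $\alpha \sim_{B+2} \beta$, then} \\
\text{$\theta^\epsilon \tau_{ij}(\alpha)$ and $\theta^\epsilon \tau_{i'j'}(\beta)$ are $B$-dense and $\sim_{B+2}$-equivalent.}
\end{gathered}
\end{equation}

Let $\gamma \ne 1$. After conjugating, we may assume that $\gamma$ is cyclically reduced, so that $i_{2m} \ne i_1$ and $\ell(\gamma) = 2m$. Then $\rho(\gamma)$ is conjugate to
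$$
f := (\theta \tau_{i_1 i_2})(\theta^{-1}\tau_{i_2 i_3}) \cdots (\theta \tau_{i_{2m-1} i_{2m}})(\theta^{-1}\tau_{i_{2m} i_1}).
$$
In particular, $\rho(e_1 \bar e_2)$ is conjugate to $f_0 := (\theta\tau_{12})(\theta^{-1}\tau_{21})$. For $k \ge 1$, both $f^k$ and $f_0^{mk}$ are products of $2mk$ factors of the form $\theta^{\epsilon}\tau_{ij}$ with $i \ne j$, and they have the same sequence of signs $\epsilon$. The cyclic word $x$ is $B$-dense. Applying \eqref{eqn:step} $2mk$ times, starting from $\alpha = \beta = x$, we obtain
$$
\|f^k(x)\| = \|f_0^{mk}(x)\| \quad \text{for all } k \ge 1.
$$
Both $f$ and $f_0$ are fully irreducible, so taking $k$-th roots and letting $k \to +\infty$ gives $\la_f = \la_{f_0}^m$. Therefore
$$
\len(\rho(\gamma)) = \frac{\len(f_0)}{2} \cdot \ell(\gamma),
$$
and Theorem \ref{thm:arith} holds with $c = \len(f_0)/2$.
\qed

\end{document}
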